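\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\tri}{\mathscr{T}}
\newcommand{\tw}[1]{\operatorname{tw}(#1)}
\newcommand{\pw}[1]{\operatorname{pw}(#1)}

\title{On the Width of Arbitrary JSJ Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Husz\'ar and Spreer proved that the treewidth and the pathwidth of the JSJ graph of a closed, orientable, irreducible 3-manifold are at most linear in those of any of its triangulations, provided that the JSJ pieces are glued by sufficiently complicated maps. We give a short proof of their theorem that uses normal tori and no Heegaard splittings. It has smaller constants and needs no assumption on the gluing maps, which answers a question of theirs. Both bounds follow from one statement: apart from some leaves, the nodes of the JSJ graph can be represented by connected sets of tetrahedra, so that adjacent nodes share a tetrahedron and no tetrahedron is used more than eight times.
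\end{abstract}

\section{Introduction}
\label{sec:intro}

Many hard problems about a triangulated 3-manifold can be solved efficiently when the dual graph of the triangulation has small treewidth, see, e.g., \cite{BD}. It is therefore useful to know which topological features of a 3-manifold $\M$ rule out such triangulations. The \emph{treewidth} $\tw{\M}$ and the \emph{pathwidth} $\pw{\M}$ are the minima of these graph parameters over the dual graphs of all triangulations of $\M$. For non-Haken manifolds, Husz\'ar, Spreer and Wagner \cite{HSW} bounded them from below in terms of the Heegaard genus.

Husz\'ar and Spreer \cite[Theorem 1]{HS} found a second obstruction in the dual graph $\Gamma(\D)$ of the JSJ decomposition $\D$. If $\M$ is closed, orientable and irreducible, and the torus gluings in $\D$ are ``sufficiently complicated,'' then
\begin{equation}\label{eq:old}
\tw{\Gamma(\D)}\le 18(\tw{\M}+1)
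\qquad\text{and}\qquad
\pw{\Gamma(\D)}\le 4(3\pw{\M}+1).
\end{equation}
Their proof, the only one we know of, first turns a triangulation into a generalized Heegaard splitting of controlled genus \cite{HSW}. Weak reductions make this splitting strongly irreducible, so that its thin levels are incompressible \cite{ST}. The assumption on the gluings and a result of Bachman, Derby-Talbot and Sedgwick \cite{BDS} then place the JSJ tori among the thin levels, and a tree decomposition is read off from a sweep-out.

\paragraph{The main result.}
We give a direct proof that uses none of these steps, nor the assumption on the gluings. In particular, the answer to \cite[Question 1]{HS} is yes.

\begin{theorem}[Width inheritance]\label{thm:main}
The JSJ decomposition $\D$ of every closed, orientable, irreducible $3$-manifold $\M$ satisfies
\begin{equation}\label{eq:new}
\tw{\Gamma(\D)}\le 8(\tw{\M}+1)
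\qquad\text{and}\qquad
\pw{\Gamma(\D)}\le 8(\pw{\M}+1).
\end{equation}
The inequalities \eqref{eq:old} also hold for every such $\M$.
\end{theorem}

The theorem follows from a statement that does not mention width. Call a JSJ piece \emph{exceptional} if it is the orientable $I$-bundle over the Klein bottle. Such a piece has just one boundary torus, so it is a leaf of $\Gamma(\D)$. Let $\Gamma_0$ be $\Gamma(\D)$ with these leaves deleted.

\begin{theorem}\label{thm:model}
Let $\tri$ be any triangulation of a closed, orientable, irreducible $3$-manifold. There are non-empty sets $Y_v$ of tetrahedra, one for each node $v$ of $\Gamma_0$, such that
\begin{enumerate}
\item each $Y_v$ spans a connected subgraph of the dual graph of $\tri$,
\item $Y_u\cap Y_v\neq\emptyset$ whenever $u$ and $v$ are adjacent, and
\item each tetrahedron belongs to at most eight of the sets $Y_v$.
\end{enumerate}
\end{theorem}

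\paragraph{Outline of the proof.}
Put the tori in normal form with least weight. They cut each tetrahedron into at most two central blocks and a number of prisms. We use only the central blocks and their immediate neighbors, which makes at most eight blocks per tetrahedron. What has to be shown is that these blocks still join up the boundary tori of each piece. Anything separating two of the tori would consist of bands running deep inside stacks of prisms. A boundary curve of such a band has an annulus on both sides of its torus, and on a JSJ torus of least weight this forces the curve to be contractible. So the bands can be capped off with disks, and a parity count shows that they do not separate the tori.

\paragraph{Related work.}
Counting the blocks that are not prisms goes back to Kneser \cite{Kneser}. The closest precedent for our argument is Delzant's proof of acylindrical accessibility \cite{Delzant}, where a count of this kind bounds the \emph{number} of nodes of an acylindrical splitting of a group in terms of the size of a presentation. The acylindricity of JSJ decompositions is taken from Wilton and Zalesskii \cite{WZ}. The weight reduction in Lemma~\ref{lem:band} is a form of Lackenby's annular simplification of parallelity bundles \cite{Lackenby}, cf.\ \cite[Lemma 6.15]{LP}. What we add is the connectivity statement (Claims~\ref{cl:mark} and~\ref{cl:connect}), which turns the count into a bound on width.

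\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} fixes terminology and states the four standard facts about 3-manifolds on which the argument rests. Section~\ref{sec:bands} introduces bands, Section~\ref{sec:main} proves both theorems, and Section~\ref{sec:discussion} has concluding remarks. The Appendix explains how two of the four facts follow from their usual formulations.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Graphs}

As in \cite{HS}, graphs have \emph{nodes} and \emph{arcs}, while triangulations have \emph{vertices} and \emph{edges}. Loops and multiple arcs are allowed. A \emph{cycle} repeats no node and no arc, and may have length one or two.

A \emph{tree decomposition} of a graph $G$ assigns a \emph{bag} $B_i\subseteq V(G)$ to each node $i$ of a tree, subject to two conditions: the bags containing a given node of $G$ form a non-empty subtree, and any two adjacent nodes of $G$ share a bag. The \emph{treewidth} $\tw{G}$ is the least $k$ for which this can be done with bags of size at most $k+1$. For the \emph{pathwidth} $\pw{G}$, the tree must be a path.

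\subsection{Manifolds}

We work in the piecewise linear category. All 3-manifolds are connected and orientable, and $\M$ is always closed and irreducible. See \cite{Hatcher} for background. The loop theorem and the sphere theorem have the following consequences.

\begin{fact}[{\cite[Chapter 3]{Hatcher}}]\label{f:aspherical}
Two-sided incompressible surfaces are $\pi_1$-injective. A compact irreducible $3$-manifold with infinite fundamental group has a contractible universal cover, and its fundamental group is torsion-free.
\end{fact}

We also need a criterion for an annulus to be boundary parallel.

\begin{fact}[{Waldhausen \cite[Lemma 5.3]{Waldhausen}}]\label{f:annulus}
Let $\N$ be a compact irreducible $3$-manifold with incompressible boundary, and let $A\subset\N$ be a properly embedded, $\pi_1$-injective annulus. If a spanning arc of $A$ can be homotoped into $\partial\N$ with its endpoints fixed, then $A$ is parallel to an annulus in $\partial\N$.
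\end{fact}

\paragraph{Triangulations and normal surfaces.}
A \emph{triangulation} $\tri$ presents $\M$ as finitely many tetrahedra with their faces glued in pairs. It need not be a simplicial complex. Its \emph{dual graph} $\Gamma(\tri)$ has a node for each tetrahedron and an arc for each gluing. The \emph{weight} of a surface in general position is the number of points in which it meets the edges. A surface is \emph{normal} if it meets each tetrahedron in \emph{normal disks}: triangles that cut off a vertex, and quadrilaterals that separate two opposite edges. The sides of these disks are \emph{normal arcs}.

\begin{fact}[{Haken \cite{Haken}, see \cite[Section 3.3]{Matveev}}]\label{f:normal}
A closed, two-sided, possibly disconnected incompressible surface in $\M$ is isotopic to a normal surface that has least weight among all surfaces in its isotopy class.
\end{fact}

\paragraph{The JSJ decomposition.}
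The \emph{JSJ tori} of $\M$ form a minimal family of disjoint incompressible tori that cuts $\M$ into Seifert fibered or atoroidal \emph{pieces} \cite[Theorem 1.9]{Hatcher}. The pieces are the nodes of the connected graph $\Gamma(\D)$, and the tori are its arcs. In the universal cover $\widetilde\M$ the JSJ tori lift to disjoint planes, each of which separates $\widetilde\M$. From now on, \emph{plane} means one of these lifts. The group $\pi_1(\M)$ acts by deck transformations, and the stabilizer of a plane is the fundamental group of the torus below it.

The one special property of JSJ tori that we use comes from the fact that Seifert fibers never match across them.

\begin{fact}[{Acylindricity, \cite[proof of Lemma 2.3]{WZ}}]\label{f:acyl}
Suppose that $\M$ has at least two JSJ pieces, and let $P$ be a plane whose torus bounds no exceptional piece. If $g\in\pi_1(\M)$ preserves $P$ and also preserves another plane on each side of $P$, then $g=1$.
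\end{fact}

\section{Rectangles and Bands}
\label{sec:bands}

Theorem~\ref{thm:model} is trivial if $\Gamma_0$ has at most one node, so until it is proved we assume that $\Gamma_0$ has at least two. Let $F$ be the union of the JSJ tori that correspond to arcs of $\Gamma_0$. Cutting $\M$ along $F$ gives one compact manifold $\N_v$ for each node $v$ of $\Gamma_0$, namely the piece $v$ with its exceptional neighbors attached. Each $\N_v$ is irreducible and has non-empty incompressible boundary.

Fix a triangulation $\tri$ of $\M$. By Fact~\ref{f:normal} we may take $F$ to be normal and of least weight. Choose small balls around the vertices of $\tri$, disjoint from $F$ and bounded by normal spheres, and let $L$ be the union of these spheres. Outside the balls, the normal surface $F\cup L$ cuts the edges into \emph{segments}, the faces into \emph{patches}, and the tetrahedra into \emph{blocks}. We view each of these inside the cut-open manifold $\N_v$ that contains it. There the segments are pairwise disjoint embedded intervals.

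Because of $L$, each face has a normal arc at each of its three corners. So one of its patches is a \emph{hexagon}. All the others are \emph{rectangles}, bounded by two parallel normal arcs and two segments.

Let $R$ be the graph whose nodes are the segments and whose arcs are the rectangles, each rectangle joining the segments in its boundary. We draw $R$ in $\M$ along the midlines of the rectangles. The rectangles of a cycle of $R$ form an annulus or a M\"obius band, embedded in some $\N_v$ with its boundary in $\partial\N_v\cup L$. We call it a \emph{band}.

The following lemma is the only place where least weight is used.

\begin{lemma}\label{lem:band}
If a component of $R$ contains a closed walk that is not null-homotopic in $\M$, then every lift to $\widetilde\M$ of a segment in this component joins two distinct planes.
\end{lemma}

\begin{proof}
The fundamental group of a connected graph is normally generated by its cycles. Hence some cycle of the component represents an element $h\neq1$ of $\pi_1(\M)$. Let $A\subset\N_v$ be its band. The two segments of a lifted rectangle end on the same components of the preimage of $F\cup L$, so it is enough to prove the assertion for the segments of $A$.

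By Fact~\ref{f:aspherical}, $h$ has infinite order. Thus $A$ is $\pi_1$-injective and $\partial A$ misses the spheres $L$. So $A$ lifts to an $h$-invariant infinite strip whose two boundary lines lie on planes. Suppose that both lie on the same plane $P$, which covers a torus $T$. Then $h$ preserves $P$, that is, $h\in\pi_1(T)$. A simple closed curve on $T$ cannot represent $h^2$, so $A$ is not a M\"obius band.

Thus $A$ is an annulus. Its segments are homotopic into $\partial\N_v$, because the strip lies in a copy of the universal cover of $\N_v$ and has its whole boundary on $P$. By Fact~\ref{f:annulus}, $A$ is parallel to an annulus $B\subset\partial\N_v$. Isotope $F$ by pushing $B$ across the parallelism and slightly beyond $A$. Every segment either lies in $A$ or is disjoint from it, so the pushed annulus misses the edges of $\tri$. But $B$ met the edges, at least at the endpoints of the segments of $A$. The weight of $F$ has therefore decreased, a contradiction.
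\end{proof}

\section{The Main Result}
\label{sec:main}

We keep the setting of Section~\ref{sec:bands} and first single out the blocks to be used.

\begin{definition}
A normal arc of $F\cup L$ is \emph{exposed} if it is a side of a hexagon. A patch is \emph{exposed} if it has an exposed normal arc in its boundary, and a block is \emph{exposed} if it has an exposed patch in its boundary. Whatever is not exposed is \emph{buried}.
\end{definition}

Thus a buried normal arc of $F$ has a rectangle on each side, and a buried patch is a rectangle both of whose normal arcs are buried. We prove Theorem~\ref{thm:model} in three stages.

\paragraph{1.\ Counting the exposed blocks.}
This stage takes place in a single tetrahedron.

\begin{claim}\label{cl:count}
Each tetrahedron contains at most eight exposed blocks.
\end{claim}

\begin{proof}
Call a block \emph{central} if it has a hexagon in its boundary. If the tetrahedron contains no quadrilateral, it has one central block, which meets four normal disks. Otherwise it has two central blocks, each meeting one quadrilateral and two triangles. An exposed patch is a hexagon or shares a normal arc with one. So an exposed block is central or shares a normal disk with a central block. This gives at most $1+4$ blocks in the first case and $2\cdot(1+3)$ in the second.
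\end{proof}

\paragraph{2.\ Marking the tori.}
For a torus $T$ of $F$, let $K_T\subset T$ be the graph formed by its buried normal arcs.

\begin{claim}\label{cl:mark}
There is a point $p_T$ in the interior of a normal disk of $T$ such that $K_T$ lies in a union of disjoint disks in $T\setminus\{p_T\}$. The blocks on both sides of $p_T$ are exposed.
\end{claim}

\begin{proof}
We first show that every closed walk $\gamma$ in $K_T$ is null-homotopic in $T$. Otherwise $\gamma$ represents an element $g\neq1$ of $\pi_1(\M)$, and lifts to a $g$-invariant walk in a plane $P$. Fix a side of $T$. On that side each normal arc of $\gamma$ is adjacent to a rectangle, and consecutive rectangles share a segment. These rectangles form a closed walk in $R$ homotopic to $\gamma$. They lift to a $g$-invariant strip, not necessarily embedded, with one side on $P$. By Lemma~\ref{lem:band} the other side of the strip lies on a different plane, which $g$ must then preserve. This applies on both sides of $T$, contradicting Fact~\ref{f:acyl}.

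Let $U$ be a regular neighborhood of $K_T$ in $T$. Each curve of $\partial U$ now bounds a disk in $T$, and any two of these disks are nested or disjoint. Their complement $W$ is a torus with holes. It is connected and misses $\partial U$. It also contains a non-contractible loop of $T$, so it is not contained in $U$. Hence $W$ misses $U$, and we take for $p_T$ any point of $W$ that is not on a normal arc.

The boundary of the normal disk containing $p_T$ goes once around $p_T$, so it is not null-homotopic in $T\setminus\{p_T\}$. It therefore does not lie in $K_T$, and one of its normal arcs is exposed. Hence so are the blocks on both sides of this disk.
\end{proof}

We \emph{mark} the two copies of each $p_T$ that arise from cutting along $F$. Then every boundary torus of every $\N_v$ carries exactly one marked point.

\paragraph{3.\ Connecting the marked points.}
Call two blocks \emph{equivalent} if one can be reached from the other by crossing only exposed patches.

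\begin{claim}\label{cl:connect}
For each $v$, the blocks of $\N_v$ that contain marked points are all equivalent.
\end{claim}

\begin{proof}
Let $p,q\in\partial\N_v$ be marked points, and let $C$ be the equivalence class of the block containing $p$. Join $p$ to $q$ by a properly embedded path $\alpha$ in $\N_v$ that avoids the vertex balls and the edges, and is transverse to the faces. Let $Z$ be the set of patches that have a block of $C$ on exactly one side. It suffices to show that $\alpha$ crosses $Z$ an even number of times.

By the definition of $C$, all patches of $Z$ are buried, so they are arcs of $R$. Going once around a segment, we enter $C$ as often as we leave it. Hence $Z$ has even degree at every node of $R$, and splits into cycles with no arc in common. Let $A$ be the band of one of these cycles.

Each component of $\partial A$ is a simple closed curve made of buried normal arcs. It bounds a disk in $L$ or, by Claim~\ref{cl:mark}, a disk in $\partial\N_v$ that misses the marked points. In both cases the disk misses $\alpha$. Capping off $A$ with these disks gives a map of a sphere or a projective plane into $\N_v$. By Fact~\ref{f:aspherical} this map lifts to the contractible universal cover of $\N_v$, so it is null-homologous mod~$2$. Its mod~$2$ intersection number with $\alpha$ is therefore zero. Thus $\alpha$ crosses $A$ an even number of times, and summing over the bands proves the claim.
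\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $C_v$ be the equivalence class of blocks of $\N_v$ that contains the marked points (Claim~\ref{cl:connect}), and let $Y_v$ be the set of tetrahedra that contain a block of $C_v$. Crossing a patch means crossing a face of $\tri$, so $Y_v$ is connected. If a torus $T$ joins $u$ to $v$, then the tetrahedron containing $p_T$ lies in $Y_u\cap Y_v$. Finally, every block of $C_v$ is exposed, since it either contains a marked point (Claim~\ref{cl:mark}) or is entered through an exposed patch. The classes $C_v$ are pairwise disjoint, so by Claim~\ref{cl:count} each tetrahedron lies in at most eight of the sets $Y_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma_0$ is empty, then $\Gamma(\D)$ has two nodes and there is nothing to prove. Otherwise each exceptional leaf has its neighbor in $\Gamma_0$.

Take any triangulation $\tri$ of $\M$ and a tree decomposition of $\Gamma(\tri)$ with bags $B_i$ of size at most $k+1$. With the sets $Y_v$ of Theorem~\ref{thm:model}, put
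\[
B_i'=\{v\in V(\Gamma_0) : Y_v\cap B_i\neq\emptyset\}.
\]
Since $Y_v$ is non-empty and connected, the bags $B_i'$ containing $v$ form a non-empty subtree. Adjacent nodes share a bag, because their sets share a tetrahedron. So this is a tree decomposition of $\Gamma_0$, on the same tree, with bags of size at most $8(k+1)$.

For each exceptional leaf, choose a bag $B_i'$ containing its neighbor, insert a copy of $B_i'$ next to it, and add the leaf to that copy only. This can be done so that a path remains a path. The result is a decomposition of $\Gamma(\D)$ with bags of size at most $8(k+1)+1$, which proves both inequalities in \eqref{eq:new}.

The first inequality in \eqref{eq:old} follows at once. So does the second if $\pw{\M}\ge1$, since $8(k+1)\le4(3k+1)$ for $k\ge1$. If $\pw{\M}=0$, then $\M$ has a triangulation with one tetrahedron, so it is $\mathbb{S}^3$, $L(4,1)$ or $L(5,2)$ \cite[Section 2]{JR}. It then has no JSJ tori, and $\pw{\Gamma(\D)}=0$.
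\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

Husz\'ar and Spreer point out that no such bound holds for arbitrary decompositions along tori, since Seifert fibered spaces have bounded treewidth and can be cut according to any complete graph \cite[Section 7]{HS}. In the proof above, such decompositions fail exactly at Fact~\ref{f:acyl}: the fiber preserves every lift of every vertical torus.

The manifolds of prescribed width in \cite[Section 5]{HS} are assembled from Seifert fibered blocks, with gluing maps of high distance so that \eqref{eq:old} applies. By Theorem~\ref{thm:main}, the same lower bounds on their width hold for any gluing maps that do not match the fibers of adjacent blocks.

The factor $8$ comes from the local count in Claim~\ref{cl:count}, and we do not know whether it can be lowered.

\begin{question}
What is the infimum of the constants $c$ such that $\tw{\Gamma(\D)}\le c\cdot\tw{\M}+O(1)$ for all closed, orientable, irreducible 3-manifolds $\M$?
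\end{question}

\begin{thebibliography}{99}

\bibitem{BDS}
D.~Bachman, R.~Derby-Talbot, and E.~Sedgwick.
Heegaard structure respects complicated JSJ decompositions.
\emph{Math. Ann.}, 365(3--4):1137--1154, 2016.

\bibitem{BD}
B.~A. Burton and R.~G. Downey.
Courcelle's theorem for triangulations.
\emph{J. Comb. Theory, Ser. A}, 146:264--294, 2017.

\bibitem{CF}
J.~W. Cannon and C.~D. Feustel.
Essential embeddings of annuli and M\"obius bands in 3-manifolds.
\emph{Trans. Am. Math. Soc.}, 215:219--239, 1976.

\bibitem{Delzant}
T.~Delzant.
Sur l'accessibilit\'e acylindrique des groupes de pr\'esentation finie.
\emph{Ann. Inst. Fourier}, 49(4):1215--1224, 1999.

\bibitem{Haken}
W.~Haken.
Theorie der Normalfl\"achen.
\emph{Acta Math.}, 105:245--375, 1961.

\bibitem{Hatcher}
A.~Hatcher.
Notes on basic 3-manifold topology.
\url{https://pi.math.cornell.edu/~hatcher/3M/3Mfds.pdf}.

\bibitem{HS}
K.~Husz\'ar and J.~Spreer.
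On the width of complicated JSJ decompositions.
In \emph{39th Int. Symp. Comput. Geom. (SoCG 2023)}, volume 258 of \emph{LIPIcs}, article 42, 2023. arXiv:2303.06789.

\bibitem{HSW}
K.~Husz\'ar, J.~Spreer, and U.~Wagner.
On the treewidth of triangulated 3-manifolds.
\emph{J. Comput. Geom.}, 10(2):70--98, 2019.

\bibitem{JR}
W.~Jaco and J.~H. Rubinstein.
0-efficient triangulations of 3-manifolds.
\emph{J. Differential Geom.}, 65(1):61--168, 2003.

\bibitem{Kneser}
H.~Kneser.
Geschlossene Fl\"achen in dreidimensionalen Mannigfaltigkeiten.
\emph{Jahresber. Dtsch. Math.-Ver.}, 38:248--260, 1929.

\bibitem{Lackenby}
M.~Lackenby.
The crossing number of composite knots.
\emph{J. Topol.}, 2(4):747--768, 2009.

\bibitem{LP}
M.~Lackenby and J.~S. Purcell.
The triangulation complexity of fibred 3-manifolds.
\emph{Geom. Topol.}, 28(4):1727--1828, 2024.

\bibitem{Matveev}
S.~Matveev.
\emph{Algorithmic Topology and Classification of 3-Manifolds}.
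Springer, 2nd edition, 2007.

\bibitem{ST}
M.~Scharlemann and A.~Thompson.
Thin position for 3-manifolds.
In \emph{Geometric Topology (Haifa, 1992)}, volume 164 of \emph{Contemp. Math.}, pages 231--238. Am. Math. Soc., 1994.

\bibitem{Waldhausen}
F.~Waldhausen.
On irreducible 3-manifolds which are sufficiently large.
\emph{Ann. Math. (2)}, 87(1):56--88, 1968.

\bibitem{WZ}
H.~Wilton and P.~Zalesskii.
Profinite properties of graph manifolds.
\emph{Geom. Dedicata}, 147:29--45, 2010. arXiv:0807.3727.

\end{thebibliography}

\appendix

\section{Two Standard Results from 3-Manifold Topology}

Nothing in this appendix is new. It connects Facts~\ref{f:annulus} and~\ref{f:acyl} with the statements in the literature.

\paragraph{Boundary parallel annuli (Fact~\ref{f:annulus}).}
Waldhausen's lemma gives the conclusion when all of $A$ can be homotoped into $\partial\N$ with $\partial A$ fixed. To obtain such a homotopy, first move the spanning arc into $\partial\N$. The rest of $A$ is then a singular disk with boundary in $\partial\N$. Since $\partial\N$ is $\pi_1$-injective and $\pi_2(\N)=0$ (Fact~\ref{f:aspherical}), this disk can be homotoped into $\partial\N$ with its boundary fixed.

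\paragraph{Acylindricity (Fact~\ref{f:acyl}).}
Wilton and Zalesskii state their lemma for manifolds without exceptional pieces, but the argument involves only the two pieces adjacent to $P$. We recall it, with the annulus theorem in place of hyperbolization.

The planes cut $\widetilde\M$ into universal covers of JSJ pieces, which are the nodes of a tree whose arcs are the planes. The element $g$ fixes the path in this tree through the three given planes. Let $\widetilde X$ be either of the two regions adjacent to $P$, covering the piece $X$. Then $g$ preserves $\widetilde X$, the plane $P$, and a second boundary plane of $\widetilde X$.

Suppose that $g\neq1$. A $g$-invariant strip between these two planes projects to an essential singular annulus in $X$. By the annulus theorem \cite{CF}, $X$ contains an embedded essential annulus. So $X$ is Seifert fibered even if it is atoroidal \cite[Lemma 1.16]{Hatcher}. It is not a solid torus, as its boundary is incompressible. It is not a thickened torus, as the decomposition is minimal and has at least two pieces. By assumption it is not exceptional. Hence its base orbifold has negative Euler characteristic, and admits a hyperbolic metric with geodesic boundary.

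The image of $g$ in the orbifold group preserves two distinct boundary geodesics of the universal cover of the base. The stabilizer of such a geodesic consists of translations along it, so this image is trivial. Thus $g$ is a non-zero power of the regular fiber of $X$.

The same holds on the other side of $P$. The two fibers are simple closed curves on the torus below $P$ with a common non-trivial power, so they are isotopic. The two fibrations can then be made to agree on this torus, which could therefore be omitted. This contradicts the minimality of the family of JSJ tori.

\end{document}
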